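\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Blow-ups along all Schubert varieties]{Blow-ups of flag varieties along all Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

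\begin{abstract}
E.~Feigin has conjectured that the closure of a flag variety in the product of all of its truncations is smooth. This closure is the simultaneous blow-up of the flag variety along all of its Schubert varieties. We show that for a simple group the conjecture holds in types $A_1$ and $A_2$ and fails in every other type. We then show that the singularities of any affine toric variety, normal or not, occur on these blow-ups once the rank is large enough. In particular the blow-ups are in general not normal, not Cohen--Macaulay and, in positive characteristic, not Frobenius split. We also determine the Grassmannians for which the analogous blow-up is smooth.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected semisimple group over an algebraically closed field $k$, with flag variety $X=G/B$ and Weyl group $W$. Working over $\C$, Feigin \cite{Fe} attached to each Schubert variety $S_\sigma\subsetneq X$ a truncated flag variety $X_\sigma(\lambda)$, and he identified the blow-up of $X$ along $S_\sigma$ with the closure of the graph of a natural rational map $X\dashrightarrow X_\sigma(\lambda)$ (the definitions are recalled in \S\ref{sub:trunc}). Using several Schubert varieties at once gives his mixed blow-ups. For a Grassmannian and the chain of Schubert varieties that are stable under the opposite maximal parabolic subgroup, he proved that the mixed blow-up is smooth; its fibers are the spaces of complete collineations of \cite{Vai}. In the introduction to \cite{Fe} he puts forward the conjecture that the mixed blow-up of $G/B$ associated with the whole Weyl group is smooth as well.

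This variety is
\[
\F(G):=\operatorname{Bl}_{\prod_{\sigma\neq 1}\I_\sigma}X,
\]
where $\I_\sigma$ is the ideal sheaf of $S_\sigma$, cf.\ Proposition \ref{pr:feigin}. It is universal among the birational models over $X$ on which all of the ideals $\I_\sigma$ become invertible. If it were smooth, it would be a counterpart for the Schubert stratification of the wonderful models of De Concini and Procesi \cite{DP} and Li \cite{Li}. The smoothness theorems in those papers do not apply here, since Schubert varieties may be singular and their intersections may be reducible.

In this paper we settle the conjecture for every $G$. In \S\ref{sec:local} we reduce the study of $\F(G)$ to explicit ideals in polynomial rings. We use these in \S\ref{sec:smooth} to show that $\F(G)$ is smooth if and only if $G$ has type $A_2$ or $A_1\times\dots\times A_1$ (Theorem \ref{th:smooth}). Thus the smallest simple counterexamples are $Sp_4$, $SL_4$ and $G_2$. We also show that the blow-up of a Grassmannian along all of its Schubert varieties is smooth only for projective spaces and $\Gr(2,4)$ (Theorem \ref{th:grass}).

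Finally, in \S\ref{sec:toric} we ask how singular $\F(G)$ can be. Our main result, Theorem \ref{th:toric}, says that if $Z$ is any affine toric variety, not necessarily normal, and $G$ is simple of sufficiently large rank, then $\F(G)$ has an open subset isomorphic to the product of $Z$ with a smooth variety. So the conjecture cannot be repaired by normalizing $\F(G)$, or by asking only for normality or the Cohen--Macaulay property, cf.\ Corollary \ref{co:bad}. This is a statement in the spirit of Vakil's ``Murphy's law'' \cite{Vak}, and we follow the usual strategy in that subject of breaking a relation into elementary steps. A universality theorem for toric monoids in a different setting, that of tropical and logarithmic maps, was proved by Corrigan, Nabijou and Simms \cite{CNS}.

\section{Background}

\subsection{$G$ and its Schubert varieties}

The characteristic of $k$ is arbitrary unless we say otherwise. Fix opposite Borel subgroups $B$ and $B^-$ with unipotent radicals $U$ and $U^-$, and put $T=B\cap B^-$. We write $\ell$ for the length function on $W$, $\leq$ for the Bruhat order, $w_0$ for the longest element, and $N=\ell(w_0)$. For $\sigma,v\in W$ set
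\begin{equation}
S_\sigma:=\overline{B^-\sigma B/B},\qquad C_v:=BvB/B .
\end{equation}
The Schubert variety $S_\sigma$ has codimension $\ell(\sigma)$ and is the union of the cells $B^-\tau B/B$ with $\tau\geq\sigma$. It meets $C_v$ exactly when $\sigma\leq v$.

For a simple reflection $s$ let $\alpha_s$ be the simple root, $\omega_s$ the fundamental weight, and $\varphi_s:SL_2\to G$ the associated homomorphism. Put
\begin{equation}
y_s(z):=\varphi_s\begin{pmatrix} z&-1\\ 1&0\end{pmatrix}.
\end{equation}
A reduced word $v=s_1\cdots s_n$ gives an isomorphism
\begin{equation}\label{eq:coords}
\A^n\longrightarrow C_v,\qquad (z_1,\dots,z_n)\longmapsto y_{s_1}(z_1)\cdots y_{s_n}(z_n)B .
\end{equation}

Let $V(\lambda)$ be the Weyl module of highest weight $\lambda$, with highest weight vector $v_\lambda$, and let $\LL(\lambda)$ be the line bundle on $X$ with space of sections $V(\lambda)^*$. For $g\in G$ let $\Delta_s(g)$ be the coefficient of $v_{\omega_s}$ in the weight decomposition of $g.v_{\omega_s}$. Then $\Delta_s$ is a section of $\LL(\omega_s)$ whose divisor is $S_s$.

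\subsection{Simultaneous blow-ups}\label{sub:blow}

By the \textbf{blow-up along} nonzero ideal sheaves $\I_1,\dots,\I_r$ on a variety $Y$ we mean the blow-up of their product. We use the following standard facts (see the section on blowing up in the chapter ``Divisors'' of \cite{St}).

The blow-up along $\I_1,\dots,\I_r$ is the main component of the fiber product over $Y$ of the individual blow-ups. It can be constructed by blowing up the ideals one after another, in any order, pulling back the remaining ideals at each step. Invertible factors of the ideals may be discarded, and the construction commutes with flat base change. If $Y=\Spec R$ and $0\neq g_i\in I_i$, then the locus where each $g_i$ generates the pullback of $I_i$ is the affine open subset
\begin{equation}\label{eq:chart}
\Spec R[I_1/g_1,\dots,I_r/g_r].
\end{equation}
Here the ring is formed inside the fraction field of $R$.

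Suppose that $Y'\subsetneq Y''\subsetneq Y$ are smooth and closed in the smooth variety $Y$. On the blow-up of $Y'$, the ideal of $Y''$ pulls back to the ideal of the exceptional divisor times the ideal of the strict transform of $Y''$, and this strict transform is smooth. Two subvarieties whose scheme-theoretic intersection is $Y'$ have disjoint strict transforms.

For $\Sigma\subseteq W\setminus\{1\}$ we denote by $\F_\Sigma$ the blow-up of $X$ along the ideals $\I_\sigma$ with $\sigma\in\Sigma$. Thus $\F(G)=\F_{W\setminus\{1\}}$.

\subsection{Truncated flag varieties}\label{sub:trunc}

In this subsection $k=\C$, as in \cite{Fe}. Fix a regular dominant weight $\lambda$. For $\sigma\neq1$ let $V^\sigma(\lambda)\subsetneq V(\lambda)$ be the $B^-$-submodule generated by an extremal vector of weight $\sigma\lambda$. Linear projection gives a rational map
\begin{equation}
\pi_\sigma:X\dashrightarrow\PP\big(V(\lambda)/V^\sigma(\lambda)\big).
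\end{equation}
The \textbf{truncated flag variety} $X_\sigma(\lambda)$ is the closure of its image. The variety in Feigin's conjecture is the closure
\begin{equation}
F_W\subseteq\prod_{\sigma\neq1}X_\sigma(\lambda)
\end{equation}
of the image of $(\pi_\sigma)_{\sigma\neq 1}$, or equivalently of the $B^-$-orbit of the tuple of highest weight lines. (We omit $\sigma=1$, for which the quotient module is zero.) In rank one $F_W$ is a point or $\PP^1$.

\begin{proposition}[cf.\ \cite{Fe}]\label{pr:feigin}
If $G$ has rank at least $2$, then $F_W\cong\F(G)$.
\end{proposition}

\begin{proof}
The map $\pi_\sigma$ is given by the sections of $\LL(\lambda)$ that vanish on $S_\sigma$. These sections generate $\I_\sigma\otimes\LL(\lambda)$, because Schubert varieties are linearly defined (\cite{BK}, \S3.5). So the closure of the graph of $\pi_\sigma$ is the blow-up of $\I_\sigma$, as shown in \cite{Fe}, and $\F(G)$ is the closure of the graph of $(\pi_\sigma)_{\sigma\neq1}$.

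For a simple reflection $s$, the sections vanishing on $S_s$ form the space $\Delta_s\cdot H^0(X,\LL(\lambda-\omega_s))$. Hence $\pi_s$ is the natural morphism $X\to\PP(V(\lambda-\omega_s))$. As the rank is at least $2$, each simple coroot is positive on one of the weights $\lambda-\omega_s$. The morphisms $\pi_s$ therefore jointly define a closed embedding of $X$. It follows that forgetting the factor $X$ maps the closure of the graph isomorphically onto $F_W$.
\end{proof}

\section{Local models}\label{sec:local}

\subsection{Restriction to a Bruhat cell}

For $\sigma\leq v$ let $I_\sigma^v\subseteq k[C_v]$ be the restriction of $\I_\sigma$ to $C_v$. We call these ideals, including $I_1^v=0$, the \textbf{Schubert ideals of $v$}. Let $\F_{\Sigma,v}$ be the blow-up of $C_v$ along the ideals $I_\sigma^v$ with $\sigma\in\Sigma$ and $\sigma\leq v$. When $\Sigma=W\setminus\{1\}$ we simply write $\F_v$.

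\begin{lemma}\label{lem:slice}
For $\sigma\leq v$ the ideal $I_\sigma^v$ is prime of height $\ell(\sigma)$. The variety $\F_\Sigma$ has an open subset isomorphic to $\A^{N-\ell(v)}\times\F_{\Sigma,v}$. Moreover, $\F_\Sigma$ is smooth if $\F_{\Sigma,w_0}$ is smooth.
\end{lemma}

\begin{proof}
We use the decomposition of Kazhdan and Lusztig (\cite{KL}, Lemma A.4). The action map
\[
(U^-\cap vU^-v^{-1})\times C_v\longrightarrow vU^-B/B
\]
is an isomorphism onto an open subset of $X$, and the first factor is an affine space of dimension $N-\ell(v)$. Since $S_\sigma$ is stable under $U^-$, its scheme-theoretic preimage is the product of the first factor with $S_\sigma\cap C_v$. This gives the first statement, and the second follows by flat base change.

The group $B^-$ acts on $\F_\Sigma$. The image in $X$ of the singular locus is therefore closed and $B^-$-stable. If it is nonempty, it contains the point $w_0B$, which lies in the open cell $C_{w_0}$.
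\end{proof}

\begin{lemma}\label{lem:product}
Let $J_1$ and $J_2$ be disjoint sets of simple reflections, and let $v_i$ lie in the subgroup generated by $J_i$. Put $v=v_1v_2$, and identify $C_v$ with $C_{v_1}\times C_{v_2}$ by concatenating reduced words in \eqref{eq:coords}. Then the Schubert ideals of $v$ are exactly the sums of a Schubert ideal of $v_1$ and a Schubert ideal of $v_2$.
\end{lemma}

\begin{proof}
We do not assume that $J_1$ and $J_2$ commute. Let $L_i\supseteq T$ be the standard Levi subgroup attached to $J_i$. The Weyl group of $L_1$ sends the positive roots of $L_2$ to positive roots, so $\ell(v)=\ell(v_1)+\ell(v_2)$. By the subword property, $(\sigma_1,\sigma_2)\mapsto\sigma_1\sigma_2$ is an isomorphism of posets from $[1,v_1]\times[1,v_2]$ to $[1,v]$.

Let $g_i\in L_i\cap B^-\sigma_iB$. We claim that $g_1g_2\in B^-\sigma_1\sigma_2B$. Write
\[
g_1=u_1\dot\sigma_1u,\qquad g_2B=u_2\dot\sigma_2B,
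\]
where $u_i\in U^-\cap L_i$, $u\in U\cap L_1$, and $\dot\sigma_i$ is a suitable representative of $\sigma_i$. The element $u$ lies in the unipotent radical of the parabolic subgroup $L_2B$, so it fixes the point $g_2B$. Hence $g_1g_2B=u_1\dot\sigma_1u_2\dot\sigma_2B$. The claim follows because $\dot\sigma_1u_2\dot\sigma_1^{-1}\in U^-$.

Thus $S_{\sigma_1\sigma_2}\cap C_v$ and $(S_{\sigma_1}\cap C_{v_1})\times(S_{\sigma_2}\cap C_{v_2})$ agree as sets. Both are reduced by Lemma \ref{lem:slice}.
\end{proof}

\subsection{Some Schubert ideals}

\begin{lemma}\label{lem:ideals}
Let $s$ and $t$ be simple reflections.
\begin{enumerate}[(1)]
\item We have $k[C_s]=k[d]$, and the Schubert ideals of $s$ are $0$ and $(d)$.
\item Suppose that $s$ and $t$ are joined by a simple edge. Then $k[C_{sts}]=k[a,b,c]$, and the Schubert ideals of $sts$ are
\[
0,\quad (c),\quad (c-ab),\quad (a,c),\quad (b,c),\quad (a,b,c).
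\]
\item Suppose that $\langle\alpha_s,\alpha_t^\vee\rangle=-1$ and $\langle\alpha_t,\alpha_s^\vee\rangle=-m$ with $m\in\{2,3\}$. Then $k[C_{stst}]=k[a,b,c,d]$, and the Schubert ideals of $stst$ are $0$, two principal ideals, and
\[
(c,d),\quad (c^{m-1}-ab,\,d),\quad (a,c,d),\quad (b,c,d),\quad (a,b,c,d).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=v_{\omega_s}$ and $x'=y_s(0).x$. These vectors span the standard representation of $\varphi_s(SL_2)$, so
\[
y_s(z).x=zx+x',\qquad y_s(z).x'=-x.
\]
In particular $\Delta_s(y_s(z))=z$, which gives (1).

Now let $t\neq s$ and $n=-\langle\alpha_s,\alpha_t^\vee\rangle$. The group $\varphi_t(SL_2)$ fixes both $x$ and the linear form that takes the coefficient of $x$. So $\Delta_s$ is invariant under left and right multiplication by this group. The vector $x'$ is a highest weight vector of weight $n$ for $\varphi_t(SL_2)$. Hence $y_t(z).x'$ is the sum of $z^nx'$ and of vectors of weights $\omega_s-\alpha_s-j\alpha_t$ with $j\geq1$. Applying an element of $\varphi_s(SL_2)$ to the latter vectors produces no multiple of $x$. We conclude that
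\begin{equation}\label{eq:minor}
\Delta_s\big(y_s(z_1)y_t(z_2)y_s(z_3)\big)=z_1z_3-z_2^{\,n}.
\end{equation}

Let $v$ lie in the dihedral group generated by $s$ and $t$, and let $\sigma\neq\sigma'$ be elements of $[1,v]$ of the same length $j$. An element of $[1,v]$ lies above both exactly when its length exceeds $j$. By Lemma \ref{lem:slice}, the Schubert ideals of height $j+1$ are therefore the minimal primes of $I_\sigma^v+I_{\sigma'}^v$. So all Schubert ideals can be read off from $\Delta_s$ and $\Delta_t$.

In case (2) put $(a,c,b)=(z_1,z_2,z_3)$. Then $\Delta_s=ab-c$ and $\Delta_t=c$, and the list follows.

In case (3), formula \eqref{eq:minor} and the invariance above give
\[
\Delta_s=z_1z_3-z_2,\qquad \Delta_t=z_2z_4-z_3^m.
\]
Put $a=z_1$, $b=z_4$, $c=z_3$ and $d=z_2-z_1z_3$. Then
\[
(\Delta_s,\Delta_t)=\big(d,\ c(c^{m-1}-ab)\big).
\]
The minimal primes of this ideal are $(c,d)$ and $(c^{m-1}-ab,d)$. Their sum is $(ab,c,d)$, and the list again follows.
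\end{proof}

\section{Smoothness}\label{sec:smooth}

\subsection{Flag varieties}

\begin{theorem}\label{th:smooth}
The variety $\F(G)$ is smooth if and only if $G$ has type $A_2$ or $A_1\times\dots\times A_1$. In all other cases $\F(G)$ has a singular point near which it is isomorphic to the product of an affine space and the quadric cone $\{x_1x_2=x_3x_4\}\subseteq\A^4$.
\end{theorem}

\begin{proof}
(1) \textbf{The smooth cases.}

By Lemma \ref{lem:slice} it is enough to consider $\F_{w_0}$. In type $A_2$ this is the blow-up of $\A^3$ along the origin and two coordinate axes, by Lemma \ref{lem:ideals}(2). After the origin has been blown up, the two remaining centers are disjoint smooth curves. Hence $\F_{w_0}$ is smooth.

In type $A_1\times\dots\times A_1$, Lemma \ref{lem:product} shows that $\F_{w_0}$ is the blow-up of $\Spec k[d_1,\dots,d_r]$ along all coordinate subspaces. In the local ring of any point of $\F_{w_0}$, any two of the $d_i$ are comparable under divisibility. After renumbering, the point therefore lies in the chart
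\[
\Spec k[d_1,d_2/d_1,\dots,d_r/d_{r-1}],
\]
which is an affine space.

(2) \textbf{The singular cases.}

In all other cases the Dynkin diagram contains either a multiple edge, or a simple edge and a third vertex. In the first situation take $v=stst$ as in Lemma \ref{lem:ideals}(3) and put $n=m-1$. In the second take $v=stsu$, where $s,t$ are the ends of the edge and $u$ is the third vertex, and put $n=1$. By Lemmas \ref{lem:product} and \ref{lem:ideals}, in both situations $k[C_v]=k[a,b,c,d]$, and the Schubert ideals include
\[
\mathfrak m=(a,b,c,d),\qquad (c,d),\qquad (c^n-ab,\,d).
\]
Every other Schubert ideal is either principal, or is contained in $\mathfrak m$ and contains $a$ or $b$.

Blow up $\mathfrak m$ first, and pass to the chart with coordinates
\[
a,\qquad b'=b/a,\qquad c'=c/a,\qquad d'=d/a.
\]
Let $\Omega$ be the open subset of this chart where $b'\neq0$ and, if $n=2$, also $b'\neq c'^2$. On $\Omega$ every ideal inside $\mathfrak m$ that contains $a$ or $b$ pulls back to $(a)$. The two remaining ideals pull back to
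\[
a\cdot(c',d')\quad\text{and}\quad a\cdot(f,d'),\qquad\text{where } f=a^{n-1}c'^{\,n}-ab'.
\]
We have $a=(c'-f)/b'$ if $n=1$ and $a=f/(c'^2-b')$ if $n=2$. So the functions $(b',c',f,d')$ identify $\Omega$ with an open subset of $\A^4$ containing $(1,0,0,0)$.

Over $\Omega$, the variety $\F_v$ is thus the blow-up along $(c',d')$ and $(f,d')$. By \eqref{eq:chart}, the blow-up of $\A^4$ along these ideals has a chart with coordinate ring
\[
k[b',c',f,d'/c',d'/f]\ \cong\ k[b']\otimes k[c',f,P,Q]/(c'P-fQ).
\]
The point $b'=1$, $c'=f=P=Q=0$ lies over $\Omega$ and is a singular point of the stated form. Lemma \ref{lem:slice} now gives such a point on $\F(G)$.
\end{proof}

Together with Proposition \ref{pr:feigin}, this shows that for a simple group $G$ and any regular dominant $\lambda$, the variety $F_W$ is smooth exactly when $G$ is $SL_2$ or $SL_3$.

\begin{remark}
When $n=1$ the singularity has a simple explanation in terms of orders of vanishing. The functions $c$ and $c-ab$ have the same lowest order term. So the two surfaces defined by $(c,d)$ and $(c-ab,d)$ have the same tangent plane at the origin, and their strict transforms meet along a new curve in the exceptional divisor. This curve is not among the remaining centers. Coincidences between tangent cones of Schubert varieties are studied in \cite{FKMO}.
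\end{remark}

\subsection{Grassmannians}

The smoothness theorem of \cite{Fe} concerns one chain of Schubert varieties in a Grassmannian. It does not extend to the family of all of them.

\begin{theorem}\label{th:grass}
Let $1\leq r\leq n/2$. The blow-up of $\Gr(r,n)$ along all of its proper Schubert varieties is smooth if and only if $r=1$ or $(r,n)=(2,4)$.
\end{theorem}

\begin{proof}
If $r=1$, the centers form a chain of linear subspaces, and the blow-up is smooth by \S\ref{sub:blow}.

The open $B$-orbit in $\Gr(2,n)$ consists of the column spaces of the matrices with rows
\[
(x_1,y_1),\ \dots,\ (x_{n-2},y_{n-2}),\ (1,0),\ (0,1).
\]
Let $E_i$ be the ideal generated by the entries of the first $i$ rows, and let $D_j$ be the ideal generated by the $2\times2$ minors of the first $j$ rows. The ideal of a Schubert variety is generated by the Pl\"ucker coordinates that vanish on it. So on this cell the Schubert varieties have the ideals $E_i+D_j$ with $0\leq i<j\leq n-1$.

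For $n=4$ the ideals that are not principal are
\[
(x_1,y_1,x_2,y_2),\qquad (x_1,y_1,y_2),\qquad (x_1,y_1),\qquad (y_1,y_2).
\]
They define the origin, a line, and two planes meeting in that line. After the origin and the line have been blown up, the planes are smooth and disjoint. So the blow-up is smooth over the open cell, and hence everywhere, as in Lemma \ref{lem:slice}.

Next let $n=5$. Blow up the origin, whose ideal is $E_3$, and pass to the chart with coordinates $x,\eta,u_1,w_1,u_2,w_2$ given by
\[
(x_3,y_3)=x\cdot(1,\eta),\qquad (x_i,y_i)=x\cdot(u_i,\ u_i\eta+w_i)\quad(i=1,2).
\]
Restrict to $\eta\neq0$. Since $D_4=(y_1,y_2,y_3)$, all of the ideals $E_i+D_4$ pull back to $(x)$. The ideal $D_2$ is principal. The remaining ideals are $E_1$, $E_2$, $D_3$ and $E_1+D_3$, and the first three pull back to
\[
x\cdot(u_1,w_1),\qquad x\cdot(u_1,w_1,u_2,w_2),\qquad x^2\cdot(w_1,w_2).
\]
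Now blow up $E_2$ and pass to the chart $u_1=u_2u$, $w_1=u_2z$, $w_2=u_2w$. Up to invertible factors, the ideals $E_1$, $D_3$ and $E_1+D_3$ become
\[
(u,z),\qquad (z,w),\qquad (u,z,xw).
\]
Take the chart \eqref{eq:chart} for the generators $u$, $w$ and $u$. Its coordinate ring is the tensor product of $k[u_2,\eta^{\pm1}]$ with the algebra generated by the entries of
\[
\begin{pmatrix} u& z/w& x\\ w& z/u& xw/u\end{pmatrix}.
\]
This matrix has rank one, and its entries generate a field of transcendence degree $4$. So that algebra is the coordinate ring of the cone over the Segre embedding of $\PP^1\times\PP^2$, which is singular.

Finally let $r\geq2$ and $n-r\geq3$, and write $\Gr(r,n)=G/P$ with $G=SL_n$. The pullback of our blow-up along the smooth surjection $G/B\to G/P$ is $\F_\Sigma$, where $\Sigma$ is the set of nontrivial minimal coset representatives. Let $v$ be the longest element of $\Sigma$ in the subgroup generated by $s_{r-1},s_r,s_{r+1},s_{r+2}$. The cell $C_v$ lies in the flag variety of the corresponding Levi subgroup of type $A_4$, and the $B^-$-orbits of $G/B$ meet that flag variety in its own opposite Bruhat cells. Hence $C_v$ is identified with the open cell of $\Gr(2,5)$, and the ideals $I_\sigma^v$ with $\sigma\in\Sigma$ are the ones considered above. So $\F_{\Sigma,v}$ is singular, and Lemma \ref{lem:slice} completes the proof.
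\end{proof}

\section{Toric singularities}\label{sec:toric}

An \textbf{affine monoid} is a finitely generated submonoid $\Gamma$ of a lattice. An \textbf{affine toric variety} is a variety of the form $\Spec k[\Gamma]$; we do not require it to be normal.

\subsection{Monomial charts}

Fix $M\geq1$ and a list of $K$ triples of integers $\rho=(i,j,l)$ with $1\leq i,j<l\leq M$. We allow $i=j$. For independent variables $d_1,\dots,d_M$ put $m_\rho:=d_id_j/d_l$ and
\begin{equation}\label{eq:A}
A:=k\big[\,d_1,\ d_2/d_1,\ \dots,\ d_M/d_{M-1},\ m_\rho^{\pm1}\text{ for all }\rho\,\big].
\end{equation}
The next proposition realizes this ring on $\F(G)$. Each variable uses one vertex of the Dynkin diagram, and each triple uses one edge.

\begin{proposition}\label{pr:chart}
Suppose that the Dynkin diagram of $G$ contains $K$ pairwise disjoint simple edges and $M$ further vertices. Then $\F(G)$ has an open subset isomorphic to $\Spec A\times V$, where $V$ is a nonempty open subset of an affine space.
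\end{proposition}

\begin{proof}
(1) \textbf{The Schubert ideals.}

Index the edges by the triples, and let $s_\rho,t_\rho$ be the ends of the edge $\rho$. Let $v$ be the product, in any order, of the elements $s_\rho t_\rho s_\rho$ and of the $M$ further simple reflections. By Lemma \ref{lem:slice} it suffices to find the required open subset in $\F_v$.

By Lemmas \ref{lem:product} and \ref{lem:ideals}, the ring $R=k[C_v]$ is a polynomial ring in variables $a_\rho,b_\rho,c_\rho$ and $d_1,\dots,d_M$. Put $q_\rho=c_\rho-a_\rho b_\rho$. The Schubert ideals of $v$ are the sums obtained by choosing one of
\[
0,\quad (c_\rho),\quad (q_\rho),\quad (a_\rho,c_\rho),\quad (b_\rho,c_\rho),\quad (a_\rho,b_\rho,c_\rho)
\]
for each $\rho$, and one of $0$ and $(d_l)$ for each $l$. Call the elements $a_\rho,b_\rho,c_\rho,q_\rho,d_l$ \textbf{letters}. Each Schubert ideal thus comes with a list of generating letters.

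Give $d_l$ level $l$. For $\rho=(i,j,l)$, give $a_\rho$ level $i$, give $b_\rho$ level $j$, and give $c_\rho$ and $q_\rho$ level $l$. For a letter $x$ of level $l$ write $\bar x=x/d_l$. For each nonzero Schubert ideal $I$ let $g_I$ be a letter of least level in its list, chosen among the $d_l$ when this is possible. By \eqref{eq:chart}, the ring
\[
R':=R[\,I/g_I\text{ for all }I\,]
\]
is the coordinate ring of an affine open subset of $\F_v$.

(2) \textbf{A ring containing $R'$.}

Put $\gamma_\rho=c_\rho/(a_\rho b_\rho)$. The $3K$ elements $\bar a_\rho,\bar b_\rho,\gamma_\rho$ are algebraically independent over $k(d_1,\dots,d_M)$. Hence the ring
\[
\OO:=A\big[\,\bar a_\rho^{\pm1},\ \bar b_\rho^{\pm1},\ \gamma_\rho^{\pm1},\ (\gamma_\rho-1)^{-1}\text{ for all }\rho\,\big]
\]
satisfies
\begin{equation}\label{eq:O}
\Spec\OO\cong\Spec A\times\big(\Gm^2\times(\A^1\setminus\{0,1\})\big)^K .
\end{equation}
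We have
\begin{equation}\label{eq:units}
\bar c_\rho=\gamma_\rho\,\bar a_\rho\bar b_\rho m_\rho,\qquad
\bar q_\rho=(\gamma_\rho-1)\,\bar a_\rho\bar b_\rho m_\rho .
\end{equation}
So every letter of level $l$ is a unit of $\OO$ times $d_l$. Since $d_l$ divides $d_{l'}$ in $A$ whenever $l\leq l'$, each $g_I$ divides all generators of $I$ in $\OO$. Therefore $R'\subseteq\OO$.

(3) \textbf{The ring $\OO$ is a localization of $R'$.}

The Schubert ideal $(d_l,d_{l+1})$ shows that $d_{l+1}/d_l\in R'$. For $\rho=(i,j,l)$ consider the Schubert ideals
\[
(a_\rho,c_\rho,d_i),\qquad (b_\rho,c_\rho,d_j),\qquad (c_\rho,d_l),\qquad (q_\rho,d_l).
\]
Their chosen generators are $d_i$, $d_j$, $d_l$ and $d_l$. Hence $\bar a_\rho,\bar b_\rho,\bar c_\rho,\bar q_\rho\in R'$. Put
\[
h:=\prod_\rho\bar a_\rho\,\bar b_\rho\,\bar c_\rho\,\bar q_\rho\,(\bar c_\rho-\bar q_\rho)\in R'.
\]
By \eqref{eq:units}, $h$ is a unit of $\OO$, and
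\[
m_\rho=\frac{\bar c_\rho-\bar q_\rho}{\bar a_\rho\bar b_\rho},\qquad
\gamma_\rho=\frac{\bar c_\rho}{\bar c_\rho-\bar q_\rho},\qquad
\gamma_\rho-1=\frac{\bar q_\rho}{\bar c_\rho-\bar q_\rho}
\]
are units of $R'[1/h]$. Thus $R'[1/h]$ contains all generators of $\OO$, and so $R'[1/h]=\OO$. The variety \eqref{eq:O} is therefore open in $\F_v$.
\end{proof}

\subsection{Realizing an arbitrary monoid}

\begin{lemma}\label{lem:monoid}
For every affine monoid $\Gamma$ one can choose $M$ and the triples so that the ring \eqref{eq:A} satisfies
\[
A\cong k[\Gamma]\otimes k[\N^e\oplus\Z^f]
\]
for some $e,f\geq0$.
\end{lemma}

\begin{proof}
Choose $n\geq1$ generators of $\Gamma$. Let $\pi:\Z^n\to\Z\Gamma$ be the resulting surjection onto the group generated by $\Gamma$, and let $\Lambda=\ker\pi$. Since $\Z\Gamma$ is free, $\pi$ splits, and so
\begin{equation}\label{eq:split}
\N^n+\Lambda=\pi^{-1}(\Gamma)\cong\Gamma\oplus\Lambda .
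\end{equation}

Put $d_0=1$ and $t_l=d_l/d_{l-1}$. We introduce the variables $d_1,d_2,\dots$ one at a time, by steps of two kinds. A \textbf{free step} appends the next variable $d_l$ and no triple. A \textbf{multiplication by $d_j$}, where $1\leq j<l$, appends the next variable $d_l$ together with the triple $(l-1,j,l)$. In the second case we write
\[
\mu_l=d_{l-1}d_j/d_l=d_j/t_l
\]
for the monomial attached to this triple.

Begin with $n$ free steps. Then do the following for each element $\nu$ of a fixed basis of $\Lambda$. Write
\[
t^\nu:=t_1^{\nu_1}\cdots t_n^{\nu_n}=P/Q,
\]
where $P$ and $Q$ are monomials in $d_1,\dots,d_n$ with nonnegative exponents.
\begin{enumerate}[(a)]
\item Make a free step, producing $d_p$. Then multiply in turn by the factors of $P$, counted with multiplicity, ending with $d_{p'}$.
\item Make a free step, producing $d_q$. Then multiply in turn by the factors of $Q$, ending with $d_{q'}$.
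\item Multiply by $d_p$, producing $d_{q'+1}$.
\item Add the triple $\rho_\nu=(p',q,q'+1)$, with no new variable.
\end{enumerate}

Let $A_0$ be the algebra generated by the $t_l$ for the free steps and the $\mu_l^{\pm1}$ for the multiplications. The monomials $t_l$ and $\mu_l$ just named form a basis of the group of Laurent monomials in $d_1,\dots,d_M$, because their exponent matrix is triangular with diagonal entries $\pm1$. So $A_0$ is a polynomial ring in these $t_l$ over the Laurent polynomial ring in the $\mu_l$. For a multiplication we have $t_l=d_j/\mu_l$ with $j<l$. By induction on $l$, the ring $A_0$ therefore contains every $t_l$ and every $d_l$. It follows that $A$ is obtained from $A_0$ by adjoining the elements $m_{\rho_\nu}^{\pm1}$.

Write $\sim$ for equality up to a Laurent monomial in the $\mu_l$. By construction $d_{p'}\sim d_pP$ and $d_{q'+1}\sim d_pd_qQ$. Hence
\[
m_{\rho_\nu}=\frac{d_{p'}\,d_q}{d_{q'+1}}\sim\frac PQ=t^\nu .
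\]
So $A$ is obtained from $A_0$ by adjoining $t^\nu$ for all $\nu\in\Lambda$. These monomials involve only $t_1,\dots,t_n$. Thus $A$ is the tensor product of $k[\N^n+\Lambda]$, a polynomial ring and a Laurent polynomial ring, and \eqref{eq:split} finishes the proof.
\end{proof}

\begin{theorem}\label{th:toric}
Let $Z$ be an affine toric variety, not necessarily normal. There is an integer $r$ such that, for every simple group $G$ of rank at least $r$, the variety $\F(G)$ has an open subset isomorphic to $Z\times V$, where $V$ is a nonempty open subset of an affine space.
\end{theorem}

\begin{proof}
Write $Z=\Spec k[\Gamma]$, and choose $M$ variables and $K$ triples as in Lemma \ref{lem:monoid}. Let $r=\max(9,\,2K+M+1)$. A simple group of rank at least $r$ is of classical type, so its Dynkin diagram contains a subdiagram of type $A_{2K+M}$. Now apply Proposition \ref{pr:chart}.
\end{proof}

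\subsection{Normality and Frobenius splitting}

Recall that a variety $Y$ in characteristic $p>0$ is \textbf{Frobenius split} if there is an additive map $\psi:\OO_Y\to\OO_Y$ with $\psi(f^pg)=f\psi(g)$ and $\psi(1)=1$. Flag varieties are split compatibly with all of their Schubert varieties \cite{BK}, and in the classical types the blow-up of $G/B$ at a point is also split \cite{LMP}. This property does not pass to $\F(G)$.

\begin{corollary}\label{co:bad}
\begin{enumerate}[(1)]
\item For $n\geq31$ the variety $\F(SL_n)$ is not normal. If $k$ has positive characteristic, it is not Frobenius split.
\item If $G$ is simple of sufficiently large rank, then $\F(G)$ is neither normal nor Cohen--Macaulay, and in positive characteristic it is not Frobenius split.
\item If $Z$ is a normal affine toric variety, then Theorem \ref{th:toric} also holds with $\F(G)$ replaced by its normalization.
\end{enumerate}
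\end{corollary}

\begin{proof}
Let $\Gamma\subseteq\N$ be generated by $2$ and $3$, so that $Z=\Spec k[\tau^2,\tau^3]$ is the cuspidal cubic. In the proof of Lemma \ref{lem:monoid} the lattice $\Lambda$ has the basis $\nu=(3,-2)$, and $t^\nu=d_1^5/d_2^2$. The construction uses
\[
M=2+6+3+1=12\ \text{ variables}\quad\text{and}\quad K=5+2+1+1=9\ \text{ triples}.
\]
As $2K+M=30$, Proposition \ref{pr:chart} shows that for $n\geq31$ the variety $\F(SL_n)$ has an open subset $Z\times V$ with $V$ smooth, and we may take $V$ affine. The rational function $\tau$ is integral over $k[Z\times V]$ but does not belong to it. So $\F(SL_n)$ is not normal.

In characteristic $p$, a splitting $\psi$ would restrict to $k[Z\times V]$ and extend to its fraction field. Since $\tau^p\in k[Z\times V]$, we would get $\tau=\psi(\tau^p)\in k[Z\times V]$, a contradiction. This proves (1).

For (2), apply Theorem \ref{th:toric} to the cuspidal cubic and to the spectrum of the ring $k[x^4,x^3y,xy^3,y^4]$, which is not Cohen--Macaulay. Statement (3) holds because normalization is an isomorphism over the normal open subset $Z\times V$.
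\end{proof}

\begin{remark}
We do not claim that the bound $31$ is optimal, and we have not determined the smallest $n$ for which $\F(SL_n)$ fails to be normal.
\end{remark}

\begin{thebibliography}{FKMO}

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progress in Mathematics, vol.~231, Birkh\"auser, Boston, 2005.

\bibitem[CNS]{CNS} G.~Corrigan, N.~Nabijou and D.~Simms, \emph{Universality for tropical and logarithmic maps}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024).

\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[Fe]{Fe} E.~Feigin, \emph{Truncated Grassmannians, blow-ups along Schubert varieties and collineations}, preprint (2026), arXiv:2604.00751.

\bibitem[FKMO]{FKMO} D.~Fuchs, A.~Kirillov, S.~Morier-Genoud and V.~Ovsienko, \emph{On tangent cones of Schubert varieties}, Arnold Math. J. \textbf{3} (2017), 451--482.

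\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem[LMP]{LMP} V.~Lakshmibai, V.~B.~Mehta and A.~J.~Parameswaran, \emph{Frobenius splittings and blow-ups}, J. Algebra \textbf{208} (1998), 101--128.

\bibitem[Li]{Li} L.~Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. \textbf{58} (2009), 535--563.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Vai]{Vai} I.~Vainsencher, \emph{Complete collineations and blowing up determinantal ideals}, Math. Ann. \textbf{267} (1984), 417--432.

\bibitem[Vak]{Vak} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}

\end{document}
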